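# The Atiyah–Patodi–Singer formula for non-compact boundary and the Braverman–Shi conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two formulas for the Atiyah–Patodi–Singer (APS) index on complete manifolds with non-compact boundary. The first is a relative formula for Dirac-type operators that are coercive at infinity. It implies, in full, the conjecture of Braverman and Shi that their index-theoretic relative eta invariant equals the spectral one. The second expresses the APS index of a Callias-type operator through the eta invariant of a closed hypersurface. Neither formula requires curvature bounds, a product collar, or discrete spectrum.

## 1. Introduction

### 1.1 Known results

Braverman and Shi [BS1] study the APS problem for strongly Callias-type operators, whose potential tends to infinity. Their manifolds are complete and odd-dimensional, with a product collar of uniform width. They reduce the index to an *essentially cylindrical* manifold: one with boundary $N_0\sqcup N_1$ that has the form $[0,\ell]\times U$ outside a compact set.

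Their main theorem [BS1, Theorem 7.5] says that the index there depends only on the boundary operators $A_0$ and $-A_1$. It does not compute the index. They define
$$\eta_{\rm BS}(A_1,A_0)=2\operatorname{ind}+\dim\ker A_0+\dim\ker A_1 .$$
In even dimensions one also subtracts twice the integral of the Atiyah–Singer form [BS2]. They conjecture [BS1, Conjecture 8.9] that $\eta_{\rm BS}$ is the value at $z=0$ of
$$\eta(z;A_1,A_0)=\frac1{\Gamma(\frac{z+1}2)}\int_0^\infty t^{\frac{z-1}2}\operatorname{Tr}\big(A_1e^{-tA_1^2}-A_0e^{-tA_0^2}\big)\,dt,\tag{1}$$
whenever that value is defined.

The best results known to me are the following.

* Fox and Haskell [FH] prove an APS formula under bounded geometry and conditions making the individual heat operators trace class.
* Shi [S2, Theorem 1.2] proves the conjecture when $A_0$ and $A_1$ act on the same domain, assuming bounded sectional curvature and a lower bound on the Weitzenböck term. For other pairs he proves it modulo $2\mathbb Z$, under stronger assumptions.
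* Shi [S3, Theorem 1.2] proves an exact formula for the spin Dirac operator on a cobordism between two metrics on one manifold, both of uniformly positive scalar curvature and bounded sectional curvature. He raises the problem of removing the curvature bounds from the theory.
* Bär and Bandara [BBa] develop a general regularity and Fredholm theory for non-compact boundary.
* For compact boundary there are a Callias formula [S1] and a version [BB] of the Gromov–Lawson relative index theorem [GL].

### 1.2 Setting

A *Dirac-type operator* is a formally self-adjoint first-order differential operator $D$ on a Hermitian bundle whose symbol $c(df)=[D,f]$ satisfies $c(\zeta)^2=-|\zeta|^2$. On a complete manifold without boundary it is essentially self-adjoint on $C_c^\infty$, and $e^{ixD}$ moves supports by at most $|x|$ [Ch].

A *system* $\mathbf M=(M,D,A)$ consists of:

* a complete Riemannian $n$-manifold $M$ with smooth boundary $N$ and inward unit normal $\nu$;
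* an odd Dirac-type operator $D$ on a graded bundle $E=E^+\oplus E^-$;
* a Dirac-type operator $A$ on $E^+|_N$ with symbol $\sigma^{-1}c(\zeta)$, where $\sigma=c(\nu)$.

The system is a *product* near a boundary point if there the metric and the bundle are products and $D^+=\sigma(\partial_u+A)$. We do not assume this.

**The APS index.** Let $\mathcal B_a$ be the completion of the range of $1_{(-\infty,a)}(A)$ in the norm $\|(1+|A|)^{-1/2}\,\cdot\,\|$. It is a space of distributions on $N$. Put
$$\mathcal W_a=\{v\in L^2(M,E^+)\cap H^1_{\rm loc}:\ D^+v\in L^2,\ v|_N\in\mathcal B_a\},$$
where $H^1_{\rm loc}$ is meant up to the boundary. Let $\operatorname{ind}_a\mathbf M$ be the index of $D^+:\mathcal W_a\to L^2(M,E^-)$, and put $\operatorname{ind}\mathbf M=\operatorname{ind}_0\mathbf M$.

In the setting of [BS1, BS2], $\mathcal W_0$ is exactly their APS domain. Indeed, by [BS1, §3], the negative spectral part of the trace of any $v\in\operatorname{dom}D^+_{\max}$ lies in $\operatorname{dom}|A|^{1/2}$, and their APS domain lies in $H^1_{\rm loc}$.

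**Coercivity.** Attach the cylinder $Z=(-\infty,0]_u\times N$ to obtain the *elongation* $\hat M=Z\cup_NM$, with its retraction $p:\hat M\to M$. Define $\hat D_a=D$ on $M$, and on $Z$ set
$$\hat D_a^+=\sigma(\partial_u+A-a),\qquad \hat D_a^-=(\partial_u-A+a)\sigma .$$
We call $\mathbf M$ *coercive* if there are a compact $K\subset M$ and $\kappa>0$ such that
$$\|\hat D_0v\|\ge\kappa\|v\|\tag{2}$$
for all $H^1$ sections $v$ with compact support disjoint from $p^{-1}(K)$. For example, the Lichnerowicz formula gives (2) for a spin Dirac operator that is a product near $N$, if the scalar curvature is uniformly positive outside a compact set.

**Callias systems.** Let $E$ be a graded Dirac bundle, and let $\Psi$ be an odd self-adjoint endomorphism anticommuting with Clifford multiplication. Put $D=\sum_jc(e_j)\nabla_{e_j}+\Psi$. Assume that, outside a compact set $K$,
$$\Psi^2+\sum_{j=1}^nc(e_j)(\nabla_{e_j}\Psi)\ge\kappa^2>0 .\tag{3}$$
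On a hypersurface $Y$ with unit normal $\nu=e_n$, put $H=\sum_{j<n}\langle\nabla_{e_j}\nu,e_j\rangle$ and
$$A_Y=c(\nu)^{-1}\Big(\sum_{j<n}c(e_j)\nabla_{e_j}+\Psi\Big)-\tfrac12H\quad\text{on }E^+|_Y.\tag{4}$$
We call $(M,D,A_N)$ a *Callias system*. It is coercive by Lemma 5.1. This class contains the operators of [BS2]. It also contains those of [BS1], on doubling the bundle and taking $\Psi^\pm=\pm i\Phi$.

**The compact formula.** For a Dirac-type operator $B$ on a closed manifold, the eta function $\eta(z;B)$ is meromorphic on $\mathbb C$ and regular at $0$ [APS3, Gi]. Put $\eta(B)=\eta(0;B)$ and $\xi(B)=\frac12(\eta(B)+\dim\ker B)$. For a compact system $\mathbf W=(W,D,B)$, the APS theorem ([APS1, Theorem 3.10], and [Gr] in the non-product case) states that
$$\operatorname{ind}\mathbf W=\omega_{\mathbf W}(W)-\xi(B),\qquad \omega_{\mathbf W}(S):=\int_S\alpha+\int_{S\cap\partial W}\beta .\tag{5}$$
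Here $\alpha$ is the constant term in the small-time expansion of the pointwise supertrace of $e^{-tD^2}$. The density $\beta$ is determined locally by the system, so $\omega$ is defined on compact subsets of any system. We may take $\beta=0$ where the system is a product, and $\alpha=\beta=0$ when $n$ is odd.

These normalisations follow from the product case. Trivialise $E$ along normal geodesics by the connection determined by $D^2$. Interpolate the operator and the volume density to product form with a cutoff $\phi(u/\epsilon)$. For small $\epsilon$ this is a homotopy of elliptic boundary problems with fixed domain, so $\operatorname{ind}\mathbf W+\xi(B)=\int_W\alpha_\epsilon$. Take for $\beta$ the constant term of $\int_0^\epsilon\alpha_\epsilon\,du$ in its expansion in powers of $\epsilon$. The density $\alpha_\epsilon$ vanishes where the operator is a product, and everywhere if $n$ is odd.

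### 1.3 New results

Operators $A_j$ on $N_j$ $(j=0,1)$ *coincide outside compact sets* $L_j$ if they are identified by an isometry $N_0\setminus L_0\cong N_1\setminus L_1=:U$ and a unitary bundle map covering it. We then regard $f(A_j)$, extended by zero, as acting on $L^2(L_0)\oplus L^2(L_1)\oplus L^2(U)$. For systems, the identification must respect the gradings and both operators.

**Theorem A.** *Let $A_0,A_1$ be Fredholm Dirac-type operators on complete manifolds without boundary, coinciding outside compact sets. Then the operator in (1) is trace class, and the integral converges for large $\operatorname{Re}z$. It extends meromorphically to $\mathbb C$ and is regular at $0$. If the spectra are discrete, it depends only on the two spectra, counted with multiplicity.*

Put $\xi(A_1,A_0)=\frac12\big(\eta(0;A_1,A_0)+\dim\ker A_1-\dim\ker A_0\big)$.

**Theorem B (relative APS formula).** *Let $\mathbf M_j=(M_j,D_j,A_j)$, $j=0,1$, be coercive systems that coincide outside compact sets $K_j\subset M_j$, which may meet the boundaries. Then both indices are finite, the $A_j$ are Fredholm, and*
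$$\operatorname{ind}\mathbf M_1-\operatorname{ind}\mathbf M_0=\omega_{\mathbf M_1}(K_1)-\omega_{\mathbf M_0}(K_0)-\xi(A_1,A_0).$$

**Corollary C (the Braverman–Shi conjecture).** *Let $\mathbf M$ be a product near $\partial M=N_0\sqcup N_1$, with boundary operator $A_0\oplus(-A_1)$. Suppose that outside a compact set it is a product $[0,\ell]\times U$ joining $N_0$ to $N_1$, and that $A_0$ is Fredholm. Then*
$$\operatorname{ind}\mathbf M=\int_M\alpha+\tfrac12\big(\eta(0;A_1,A_0)-\dim\ker A_0-\dim\ker A_1\big).$$
*In particular, for every pair of cobordant strongly Callias-type operators, in either parity of dimension, $\eta(0;A_1,A_0)$ is defined and equals $\eta_{\rm BS}(A_1,A_0)$.*

Thus the index in the main theorem of [BS1] is given by an explicit formula, and it depends only on the *spectra* of the boundary operators.

The last result computes a single index, on a manifold of any shape. A *compact domain* in $M$ is a compact codimension-zero submanifold $W$ with smooth boundary. Its boundary is a closed hypersurface which may run partly along $N$.

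**Theorem D (Callias–APS formula).** *Let $\mathbf M$ be a Callias system, with $K,\kappa$ as in (3). Choose $a\in(-\kappa,0]\setminus\operatorname{spec}A_N$ such that $A_N$ has no spectrum in $[a,0)$, and put*
$$\gamma=\min\{\kappa-|a|,\ \operatorname{dist}(a,\operatorname{spec}A_N)\}.$$
*Let $W$ be any compact domain containing the $R$-neighbourhood of $K$, for some $R>\pi/\gamma$. Put $Y=\partial W$ and $\mathbf W=(W,D,A_Y)$. Then*
$$\operatorname{ind}\mathbf M=\omega_{\mathbf W}(W)-\xi(A_Y)-\operatorname{rank}1_{[a,0)}(A_Y).$$
*If $n$ is odd and $\ker A_N=0$, one can take $a=0$, and then*
$$\operatorname{ind}\mathbf M=-\tfrac12\,\eta(A_Y).$$

Such $a$ and $W$ always exist (Section 2). Theorem D replaces the reduction to a non-compact model in [BS1, Theorem 6.10] by a reduction to a closed manifold.

**Sources of ideas.** The elongation comes from [APS1] and is used for non-compact boundary in [S3]. The rotation in Section 4 is Bunke's cut-and-paste device [Bu2]. Relative eta functions go back to Bunke [Bu1] and Müller [Mü], and Carron [Ca] has related trace-class results for Laplace-type operators. Under curvature assumptions, the existence and regularity in Theorem A are in [S2]. For compact $N$, a reduction to a compact domain appears in [S1].

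## 2. The boundary problem

Give $\hat M$ the smooth structure defined by a normal geodesic collar, possibly of variable width. It is complete. The principal symbol of $\hat D_a$ is continuous across $N$ and locally Lipschitz, and the zeroth-order term is locally bounded. By Green's formula on both sides of $N$, $\hat D_a$ is symmetric on compactly supported $H^1$ sections.

The usual proof of essential self-adjointness now applies. One cuts off by Lipschitz functions of small gradient and mollifies; Friedrichs' lemma and the local $H^1$ elliptic estimate need only Lipschitz coefficients. Hence $\hat D_a$ is self-adjoint on its maximal domain, this domain lies in $H^1_{\rm loc}$, and $C_c^\infty$ is a core.

Every compact subset of $M$ lies in a compact domain. To see this, write $M=\{x\ge0\}$ for a smooth function $x\le1$ on $\hat M$ with regular value $0$. Take a smooth proper $g\ge0$ vanishing on the given set, and a regular value $t>0$ of $x/g$ on $\{g>0\}$. Then $W=\{x\ge tg\}$ works.

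For the rest of this section let $\mathbf M$ satisfy (2). **We also allow $A$ to be replaced by $A+V$**, where $V=1_KV1_K$ is bounded and self-adjoint on $L^2(N,E^+)$. This changes $A$ and $\hat D_a$ by bounded operators and preserves (2).

Put $r=\operatorname{dist}(p(\cdot),K)$, and extend $u$ by zero to $M$. Let $\chi_i$ be real Lipschitz functions of $r$ and $u$ with $\sum\chi_i^2=1$. They commute with $V$. Expanding squares gives the standard IMS localisation identity, for $T=\hat D_a$ or $T=A-a$:
$$\sum_i\|T\chi_iv\|^2=\|Tv\|^2+\sum_i\big\||d\chi_i|\,v\big\|^2.\tag{6}$$

**Lemma 2.1.**

1. *If $w\in\operatorname{dom}A$ vanishes near $K$, then $\|Aw\|\ge\kappa\|w\|$. The operator $A$ has no essential spectrum in $(-\kappa,\kappa)$.*
2. *If $\gamma=\min\{\kappa-|a|,\operatorname{dist}(a,\operatorname{spec}A)\}>0$, then $\hat D_a$ has no essential spectrum in $(-\gamma,\gamma)$.*

*Proof.* For $v$ compactly supported in the open cylinder,
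$$\|\hat D_a^+v\|^2=\|\partial_uv\|^2+\|(A-a)v\|^2.\tag{7}$$
The same holds for $\hat D_a^-$ with $\sigma v$ on the right. Apply (2) and (7) to $\phi(u)w$, with $w$ compactly supported and $\|\phi'\|/\|\phi\|\to0$. This gives the first inequality, which extends to general $w$ by cutting off.

For (2) of the lemma, let $\theta:[0,\infty]\to[0,\pi/2]$ vanish near $0$, equal $\pi/2$ near $\infty$, and have small slope. Put
$$\chi_1=\cos\theta(r)\cos\theta(|u|),\qquad\chi_2=\cos\theta(r)\sin\theta(|u|),\qquad\chi_3=\sin\theta(r).$$
By (7) and coercivity, $\|\hat D_a\chi_iv\|\ge\gamma\|\chi_iv\|$ for $i=2,3$. So for any $\delta>0$ we can choose $\theta$ such that (6) gives
$$\|\hat D_av\|^2\ge(\gamma^2-\delta)\|v\|^2-\gamma^2\|\chi_1v\|^2 .$$
Let $v_k$ be a weakly null Weyl sequence for a point $\lambda$ of the essential spectrum. Since $\chi_1$ has compact support, $\chi_1v_k\to0$ by Rellich's theorem. Thus $\lambda^2\ge\gamma^2-\delta$ for every $\delta$. The same argument on $N$, with $\cos\theta(r)$ and $\sin\theta(r)$, proves the assertion about the essential spectrum of $A$. ∎

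**Proposition 2.2.** *For $|a|<\kappa$, the index $\operatorname{ind}_a\mathbf M$ is finite. If also $a\notin\operatorname{spec}A$, it equals $\operatorname{ind}\hat D_a^+$. For $-\kappa<a\le b<\kappa$,*
$$\operatorname{ind}_b\mathbf M-\operatorname{ind}_a\mathbf M=\operatorname{rank}1_{[a,b)}(A).\tag{8}$$

*Proof.* Lowering $a$ slightly does not change $\mathcal W_a$, so assume $a\notin\operatorname{spec}A$. Then $\hat D_a$ is Fredholm by Lemma 2.1.

Since $C_c^\infty(N)$ is a core for $A$, a weak $L^2$ solution of $(\partial_u+A-a)w=0$ on $Z$ solves this ordinary differential equation in the dual of $\operatorname{dom}A$. By the spectral theorem, these solutions are exactly
$$w(u)=e^{-u(A-a)}\varphi,\qquad\varphi\in\mathcal B_a,\tag{9}$$
and $\|w\|^2=\frac12\||A-a|^{-1/2}\varphi\|^2$.

Extend $v\in\mathcal W_a$ to $Z$ by (9), with $\varphi=v|_N$. Against test sections, the boundary terms in Green's formula on the two sides of $N$ cancel. So the extension lies in the maximal domain of $\hat D_a^+$. Consequently restriction to $M$ is a bijection
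$$\{\hat v\in\operatorname{dom}\hat D_a^+:\ \hat D_a^+\hat v=0\text{ on }Z\}\longrightarrow\mathcal W_a .$$
It identifies the two kernels. It also shows that $D^+\mathcal W_a$ is the orthogonal complement of $(\ker\hat D_a^-)|_M$.

An element of $\ker\hat D_a^-$ that vanishes on $M$ has zero trace. It then vanishes on $Z$, by the same differential equation argument. So restriction to $M$ is injective on $\ker\hat D_a^-$, and the two cokernels have the same dimension.

For (8), let $\varphi$ lie in the range of $1_{[a,b)}(A)$. Take $\phi\in C_c^\infty((-\infty,0])$ with $\phi(0)=1$, and put $g=\sigma(\partial_u+A-a)(\phi\varphi)\in L^2(Z)$. By the injectivity just proved, there is $f\in L^2(M)$ with $(f,g)\perp\ker\hat D_a^-$. Solve $\hat D_a^+\hat v=(f,g)$. On $Z$, the section $\hat v-\phi\varphi$ has the form (9), so $\hat v|_N\in\varphi+\mathcal B_a$. Hence the trace induces an isomorphism from $\mathcal W_b/\mathcal W_a$ onto the range of $1_{[a,b)}(A)$. This gives (8). ∎

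## 3. Proof of Theorem A

Write $f(\lambda)=\int\hat f(x)e^{ix\lambda}dx$. Let $\mathcal S$ be the Schwartz space and $\|\cdot\|_1$ the trace norm. Put
$$f_t(\lambda)=\lambda e^{-t\lambda^2},\qquad\rho(\lambda)=(1+\lambda^2)^{-m},$$
with a fixed integer $m$ larger than the dimension. We use two elementary facts.

**(T)** If $A$ is Dirac-type on a complete manifold and $C$ is a bounded, compactly supported bundle map, then $C\rho(A)$ and $\rho(A)C$ are trace class. Indeed, interior regularity gives $\rho(A):L^2\to H^{2m}_{\rm loc}$, and the embedding $H^{2m}\to L^2$ over a compact set is trace class. Only ellipticity near $\operatorname{supp}C$ is used.

**(F)** Suppose a tempered distribution $\tau$ vanishes on all $f\in\mathcal S$ with $\operatorname{supp}\hat f\subset[-\epsilon,\epsilon]$. Then $\tau(e^{-t\lambda^2})$ and $\tau(f_t)$ are $O(t^\infty)$ as $t\to0$, uniformly over equicontinuous families of such $\tau$. Indeed, once cut off near $0$, the Fourier transforms of these two functions are $O(t^\infty)$ in $\mathcal S$.

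**Lemma 3.1.** *Let $A_0,A_1$ be self-adjoint operators, and let $J$ be bounded with $J\operatorname{dom}A_0\subset\operatorname{dom}A_1$. Suppose $C=A_1J-JA_0$ is bounded and*
$$c_0:=\|C\rho(A_0)\|_1+\|\rho(A_1)C\|_1<\infty .$$
*Then $\Delta(f)=f(A_1)J-Jf(A_0)$ satisfies $\|\Delta(f)\|_1\le c_0\,q(f)$ for $f\in\mathcal S$, where $q$ is a continuous seminorm depending only on $m$.*

*Proof.* If $(1+|x|)\hat g\in L^1$, Duhamel's formula gives
$$\Delta(g)=i\int\hat g(x)\int_0^xe^{i(x-y)A_1}\,C\,e^{iyA_0}\,dy\,dx.\tag{10}$$
Hence $\rho(A_1)\Delta(g)$ and $\Delta(g)\rho(A_0)$ have trace norm at most $c_0\|x\hat g\|_{L^1}$. This applies to $g=f/\rho$ and to $g=\rho$. Now use
$$\Delta(f)=\rho(A_1)\,\Delta(f/\rho)+\Delta(\rho)\,\rho(A_0)\,(f/\rho^2)(A_0).\qquad∎$$

**Trace class.** The functions $r=\operatorname{dist}(\cdot,L_j)$ agree on $U$. Indeed, by completeness both equal the infimum of the lengths of paths in $U$ that start at the given point and leave every compact subset of $U$.

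We can therefore choose a smooth compactly supported $\chi$, equal to $1$ near $L_j$, which is the same on $U$ for both manifolds. Regard $J=1-\chi$ as a map $L^2(N_0)\to L^2(N_1)$. Then $A_1J-JA_0$ is a compactly supported bundle map, and
$$f(A_1)-f(A_0)=f(A_1)\chi-\chi f(A_0)+\Delta(f).$$
By (T) and Lemma 3.1 this is trace class, and $\tau(f)=\operatorname{Tr}(f(A_1)-f(A_0))$ is a tempered distribution.

If $P_k$ are the indicator functions of compact exhaustions that agree on $U$, then
$$\tau(f)=\lim_k\big(\operatorname{Tr}P_kf(A_1)-\operatorname{Tr}P_kf(A_0)\big).\tag{11}$$
In particular, enlarging the $L_j$ does not change $\tau$. If the spectra are discrete, they determine $\tau$ on $C_c^\infty(\mathbb R)$, hence on $\mathcal S$.

**Small time.** Take corresponding compact domains in $N_0$ and $N_1$ containing $\{r\le4\}$. Deform the data to a product near their common boundary, and close up both with the same cap. The mirror image of the first domain will do [BW, Chapter 9]. We obtain Dirac-type operators $B_0,B_1$ on closed manifolds. They coincide outside $L_j$, and $B_j=A_j$ on $\{r\le3\}$.

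Suppose $\operatorname{supp}\hat f\subset[-1,1]$. By finite propagation, $f(A_1)-f(A_0)$ and $f(B_1)-f(B_0)$ vanish on sections supported outside $\{r\le1\}$. On sections supported in $\{r\le1\}$ we have $f(A_j)=f(B_j)$. So $\tau(f)=\operatorname{Tr}f(B_1)-\operatorname{Tr}f(B_0)$. By (F),
$$\tau(f_t)=\operatorname{Tr}f_t(B_1)-\operatorname{Tr}f_t(B_0)+O(t^\infty)\qquad(t\to0).$$

**Large time.** Since the $A_j$ are Fredholm, there is a smooth $g$ that vanishes near $0$ and equals $1$ outside a small interval containing no nonzero spectrum of either operator. Then $\tau(f_t)=\tau(gf_t)$, and $gf_t\to0$ exponentially in $\mathcal S$ as $t\to\infty$.

It follows that $\eta(z;A_1,A_0)-\eta(z;B_1)+\eta(z;B_0)$ is entire. Theorem A now follows from the closed case. ∎

## 4. Proof of Theorem B and Corollary C

The finiteness and Fredholm assertions were proved in Section 2. As in Section 3, the functions $r=\operatorname{dist}(\cdot,K_j)$ agree on the common part of $M_0$ and $M_1$. Enlarging the $K_j$ does not affect the formula, so assume that (2) holds off $K_j$, with the same $\kappa$.

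### Step 1. Rotation

Choose a compact domain $W_0\subset M_0$ containing $\{r\le2\}$, and let $W_1=K_1\cup(W_0\setminus K_0)\subset M_1$. On $Y_j=\partial W_j$ choose boundary operators $B_j$ that equal $A_j$ on $\{r<1\}$ and coincide outside $K_j$. This is possible because any two boundary operators differ by a Hermitian bundle map. Put $\mathbf W_j=(W_j,D_j,B_j)$ and
$$\mathbf X=\mathbf M_0\sqcup\mathbf W_1,\qquad\mathbf X'=\mathbf M_1\sqcup\mathbf W_0 .$$

Let $\theta$ be a smooth function that vanishes near $K_j$ and equals $\pi/2$ outside a compact subset of $\{r<1\}$. Take it to be the same on $\{0<r<1\}$ in all four manifolds, and pull it back to the elongations. Define
$$\mathcal R(v,w)=(\sin\theta\cdot v+\cos\theta\cdot w,\ -\cos\theta\cdot v+\sin\theta\cdot w).$$
Each term is supported where its source and target manifolds are identified. So $\mathcal R$ is a unitary map from sections over $\hat X$ to sections over $\hat X'$. It acts in the same way on the boundaries, and it preserves operator domains.

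On $\{0<r<1\}$, regard pairs as sections of $E\otimes\mathbb C^2$. There
$$\mathcal R^{-1}d\mathcal R=Q\,d\theta,\qquad Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
On $\partial X=N_0\sqcup Y_1$ define
$$V=[A_0,\theta]\otimes Q,\qquad A^s=(A_0\oplus B_1)+sV\quad(0\le s\le1).$$
The operator $V$ is bounded, self-adjoint and compactly supported, and $A^1=\mathcal R^{-1}(A_1\oplus B_0)\mathcal R$.

Let $\mathbf X^s$ be $\mathbf X$ with boundary operator $A^s$. Section 2 applies to it, with $K=\{r\le1\}\sqcup W_1$. Conjugation by $\mathcal R$ takes the elongated operator of $\mathbf X'$ to that of $\mathbf X^1$, plus the term $c(d\theta)\otimes Q$ on $X$. This term is bounded and compactly supported, hence relatively compact. Proposition 2.2, with small $a<0$, gives
$$\operatorname{ind}\mathbf X^1-\operatorname{ind}\mathbf X^0=\operatorname{ind}\mathbf M_1+\operatorname{ind}\mathbf W_0-\operatorname{ind}\mathbf M_0-\operatorname{ind}\mathbf W_1.\tag{12}$$

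### Step 2. Traces along the path

Let $\Omega=N_0\cap\{0<r<1\}$. On its two copies in $\partial X$,
$$A^s=e^{-s\theta Q}(A_0\otimes1)e^{s\theta Q}.\tag{13}$$
In particular $A^s$ is an elliptic differential operator near $\operatorname{supp}V$. The argument for (T) bounds $\|V\rho(A^s)\|_1$ uniformly in $s$. By Lemma 3.1,
$$\|f(A^{s'})-f(A^s)\|_1\le C|s'-s|\,q(f).\tag{14}$$
So (1) defines $\eta(z;A^{s'},A^s)$ for large $\operatorname{Re}z$, with large times treated as in Section 3.

The map $\mathcal R$ intertwines the indicator functions of corresponding large compact sets. Computing traces by exhaustion, as in (11), we get
$$\eta(z;A^1,A^0)=\eta(z;A_1,A_0)+\eta(z;B_0)-\eta(z;B_1).\tag{15}$$

We next show that, for $f\in\mathcal S$,
$$\operatorname{Tr}\big(f(A^{s'})-f(A^s)\big)=\int_s^{s'}\operatorname{Tr}\big(Vf'(A^x)\big)\,dx.\tag{16}$$
Both sides are continuous in $f$, so we may assume $f=gh$ with $g,h\in C_c^\infty$. Write $\Delta(g)=g(A^{s+\delta})-g(A^s)$. Then
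$$\Delta(gh)=\Delta(g)h(A^s)+g(A^s)\Delta(h)+\Delta(g)\Delta(h).$$
The last term is $O(\delta^2)$ in trace norm, by (14). Since $Vh(A^s)$ is trace class, (10) and dominated convergence give
$$\delta^{-1}\operatorname{Tr}\big(\Delta(g)h(A^s)\big)\longrightarrow\operatorname{Tr}\big(V(g'h)(A^s)\big).$$
The second term is treated in the same way, by cyclicity. The derivative is therefore $\operatorname{Tr}(Vf'(A^s))$, which is continuous in $s$ by (14). This proves (16).

Finally, uniformly in $s$,
$$\operatorname{Tr}\big(Ve^{-t(A^s)^2}\big)=O(t^\infty)\qquad(t\to0).\tag{17}$$
To see this, consider the right side of (13) as an operator on all of $N_0$. Its waves starting in $\operatorname{supp}V$ stay in a compact subset of $\Omega$ for times $|x|\le\epsilon$, with $\epsilon>0$ independent of $s$. By uniqueness they are also the waves of $A^s$. So if $\operatorname{supp}\hat f\subset[-\epsilon,\epsilon]$, then
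$$f(A^s)V=e^{-s\theta Q}\big(f(A_0)[A_0,\theta]\otimes Q\big)e^{s\theta Q}.$$
This has trace zero, because $\operatorname{tr}Q=0$. Now (F) gives (17).

### Step 3. The index and the eta invariant change by opposite integers

Fix $s_0$, and choose $b\in(0,\kappa)$ with $\pm b\notin\operatorname{spec}A^{s_0}$. There are $\delta\in(0,b)$ and an interval $I$ around $s_0$ such that $|A^s|$ has no spectrum in $[b-\delta,b+\delta]$ for $s\in I$.

Let $g$ be smooth, with $g=0$ for $|\lambda|\le b-\delta$ and $g=1$ for $|\lambda|\ge b+\delta$. For $s\in I$ we have $g'(A^s)=0$, and $1-g(A^s)$ is a projection of constant finite rank $d$. Let $\mu(s)$ be the number of eigenvalues of $A^s$ in $(-b,0)$.

For $s,s'\in I$ put
$$G(t)=\int_s^{s'}\operatorname{Tr}\big(Vg(A^x)e^{-t(A^x)^2}\big)\,dx .$$
This function decays exponentially as $t\to\infty$. It is bounded as $t\to0$, by (17) and the finite rank of $1-g(A^x)$. Since $f_t'=(1+2t\partial_t)e^{-t\lambda^2}$, formula (16) gives
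$$\operatorname{Tr}\big((gf_t)(A^{s'})-(gf_t)(A^s)\big)=G(t)+2tG'(t).$$
After integration by parts, the contribution of $gf_t$ to $\eta(z;A^{s'},A^s)$ is
$$-\frac{z}{\Gamma(\frac{z+1}2)}\int_0^\infty t^{\frac{z-1}2}G(t)\,dt .$$
This is holomorphic for $\operatorname{Re}z>-1$ and vanishes at $z=0$.

So only the $d$ eigenvalues in $(-b,b)$ contribute at $z=0$. The sum of their signs, plus $\dim\ker A^s$, is $d-2\mu(s)$. Hence
$$\xi(A^{s'},A^s)=\mu(s)-\mu(s').$$

On the other hand, the elongated operators of $\mathbf X^s$ at level $-b$ form a continuous Fredholm family for $s\in I$. By Proposition 2.2, $\operatorname{ind}\mathbf X^s-\mu(s)=\operatorname{ind}_{-b}\mathbf X^s$ is constant on $I$. Therefore
$$\operatorname{ind}\mathbf X^{s'}-\operatorname{ind}\mathbf X^s=-\xi(A^{s'},A^s).$$
Both sides are additive under subdivision, so this holds for $s=0$ and $s'=1$.

Substituting (12) and (15), we obtain
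$$\operatorname{ind}\mathbf M_1-\operatorname{ind}\mathbf M_0+\xi(A_1,A_0)=\big(\operatorname{ind}\mathbf W_1+\xi(B_1)\big)-\big(\operatorname{ind}\mathbf W_0+\xi(B_0)\big).$$
By (5), the right side is $\omega_{\mathbf W_1}(W_1)-\omega_{\mathbf W_0}(W_0)$. By locality, the contributions from outside the $K_j$ cancel. This proves Theorem B. ∎

### Proof of Corollary C

Since $A_0$ is Fredholm, $\|A_0w\|\ge\kappa\|w\|$ for some $\kappa>0$ and all $w$ compactly supported outside a large compact set. Otherwise there would be a Weyl sequence for $0$ escaping to infinity. Away from the preimage of a compact set, $\hat M$ is $\mathbb R\times U$. So (7) shows that $\mathbf M$ is coercive.

The product system $\mathbf P$ on $[0,\ell]_x\times N_0$, with boundary operator $A_0\oplus(-A_0)$, is coercive for the same reason. It coincides with $\mathbf M$ outside compact sets.

For small $b>0$, the elongated operator of $\mathbf P$ at level $-b$ is $\sigma(\partial_x+A_0+h(x))$ on $\mathbb R\times N_0$. Here $h=b$ for $x<0$, $h=0$ on $[0,\ell]$, and $h=-b$ for $x>\ell$. In the spectral representation of $A_0$, an $L^2$ solution requires $\lambda+b<0<\lambda-b$, which is impossible. The $L^2$ solutions of the adjoint equation correspond to $|\lambda|<b$, that is, to $\ker A_0$. So $\operatorname{ind}\mathbf P=-\dim\ker A_0$.

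The density $\alpha$ vanishes on product regions, so Theorem B gives
$$\operatorname{ind}\mathbf M+\dim\ker A_0=\int_M\alpha-\tfrac12\big(-\eta(0;A_1,A_0)+\dim\ker A_1-\dim\ker A_0\big).$$
This is the stated formula. For odd $n$ we have $\alpha=0$, and the formula is the conjecture of [BS1].

For even $n$, the potential changes $D^2$ by the endomorphism in (3), which has Clifford degree at most one. It therefore disappears in Getzler's rescaling [BGV, Chapter 4], and $\alpha$ is the Atiyah–Singer integrand used in [BS2]. ∎

## 5. Proof of Theorem D

**Lemma 5.1.** *A Callias system satisfies (2) with the same $K$ and $\kappa$ as in (3).*

*Proof.* Formula (4) defines an operator on all of $E|_N$. It anticommutes with $\sigma$, because $\sum_{j<n}c(e_j)c(\nabla_{e_j}\nu)=-H$. Extend $\Psi$ to $Z$ independently of $u$; the extension is locally Lipschitz. Then $\hat D_0=P+\Psi$, where $P$ is symmetric and, on $Z$,
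$$P=\sigma(\partial_u-\tfrac12H)+\sum_{j<n}c(e_j)\nabla_{e_j}.$$

Let $F=\Psi^2+P\Psi+\Psi P$. On $M$ this is the endomorphism $F_M$ in (3). On $Z$ it is
$$\Psi^2+\sum_{j<n}c(e_j)(\nabla_{e_j}\Psi)=\tfrac12\big(F_M+\sigma F_M\sigma^{-1}\big)\big|_N .$$
The equality holds because $\sigma$ commutes with $\Psi^2$ and with the tangential terms of (3), and anticommutes with the normal term. Hence $F\ge\kappa^2$ off $p^{-1}(K)$. The identity $\|\hat D_0v\|^2=\|Pv\|^2+\langle Fv,v\rangle$ finishes the proof. ∎

The lemma applies to $\mathbf W$ as well as to $\mathbf M$, whatever the shape of $Y$. Let $T$ and $T'$ be the operators $\hat D_a$ on $\hat M$ and $\hat W$. Pull $r=\operatorname{dist}_M(\cdot,K)$ back to both elongations. The open sets $\{r<R\}$ in $\hat M$ and $\hat W$ are identified, together with their operators.

Since $R>\pi/\gamma$, there is a function $\theta$ of $r$ that vanishes near $r=0$, equals $\pi/2$ for $r\ge R'$ with some $R'<R$, and satisfies $|d\theta|\le\gamma/2$. Put $\chi=\cos\theta$ and $\psi=\sin\theta$.

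**A spectral gap on $Y$.** For a section $w$ on $Y$, regard $\chi w$ as a section on $N$. Then $\|(A_Y-a)\chi w\|\ge\gamma\|\chi w\|$. By Lemma 2.1 for $\mathbf W$, also $\|(A_Y-a)\psi w\|\ge\gamma\|\psi w\|$. So (6) gives
$$\|(A_Y-a)w\|^2\ge\tfrac34\gamma^2\|w\|^2.\tag{18}$$
By Lemma 2.1, the essential spectra of $T^2$ and $T'^2$ therefore lie in $[\frac34\gamma^2,\infty)$.

**Equality of the indices.** On $L^2(\hat M)\oplus L^2(\hat W)$, reverse the grading of the second summand. Consider the odd self-adjoint operators
$$S_m=\begin{pmatrix}T&m\chi\\ m\chi&-T'\end{pmatrix},\qquad0\le m\le\gamma .$$
Since $T\chi-\chi T'=c(d\chi)$,
$$\|S_m(v,w)\|^2=\|Tv\|^2+\|T'w\|^2+m^2\big(\|\chi v\|^2+\|\chi w\|^2\big)+2m\operatorname{Re}\langle v,c(d\chi)w\rangle .$$
The last term is at least $-\frac12\gamma^2(\|v\|^2+\|w\|^2)$. By the bound on the essential spectra, each $S_m$ is bounded below on a subspace of finite codimension. Hence each $S_m$ is Fredholm.

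Moreover, (6) and coercivity give
$$\|Tv\|^2+\gamma^2\|\chi v\|^2\ge\|T\psi v\|^2+\gamma^2\|\chi v\|^2-\tfrac14\gamma^2\|v\|^2\ge\tfrac34\gamma^2\|v\|^2,$$
and likewise for $T'$. So $S_\gamma^2\ge\frac14\gamma^2$, and $S_\gamma$ is invertible. By homotopy invariance,
$$0=\operatorname{ind}S_0^+=\operatorname{ind}T^+-\operatorname{ind}T'^+ .$$

**Conclusion.** Proposition 2.2 and the choice of $a$ give
$$\operatorname{ind}\mathbf M=\operatorname{ind}_a\mathbf M=\operatorname{ind}_a\mathbf W=\operatorname{ind}\mathbf W-\operatorname{rank}1_{[a,0)}(A_Y).$$
Now apply (5). If $n$ is odd and $a=0$, the local term vanishes, and $\ker A_Y=0$ by (18). ∎
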